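\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\title[The multifractal behaviour of wavelet series]{The multifractal behaviour of wavelet series: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\dimh{\dim_{\mathcal H}}
\def\dimp{\dim_{\mathcal P}}
\def\besov{B_p^{s,q}(\RR^d)}
\def\sobolev{W^{p,s}(\RR^d)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{BAY}{Theorem (Bayart)}

\begin{document}

\begin{abstract}
For compactly supported wavelets, Bayart found the optimal bounds for the Hausdorff and packing dimensions of the sets on which the expansion of a Besov or Sobolev function converges or diverges at a prescribed rate. We give a short proof of his theorem, in which a single explicit random series handles all rates at once. The proof does not use compact support, and it also shows that the strongly multifractal functions are prevalent.
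\end{abstract}

\maketitle

\section{Introduction}

\subsection{Wavelet expansion}
Fix $s\geq 0$ and $p,q\in[1,+\infty)$, and let $X$ be either $\besov$ or $\sobolev$. Let $\varphi$ and $\psi^{(i)}$, $1\leq i<2^d$, be the scaling function and the wavelets of an orthogonal multiresolution analysis of $L^2(\RR^d)$. We make the usual regularity assumption: these functions have fast decay, and so do their derivatives up to order $\lfloor s\rfloor+1$. Write $\psi^{(i)}_{j,k}=\psi^{(i)}(2^j\cdot-k)$ and $c^{(i)}_{j,k}=2^{dj}\langle f,\psi^{(i)}_{j,k}\rangle$. The blocks, the partial sums and the remainders of the expansion of $f\in X$ are
\[
Q_jf=\sum_i\sum_{k\in\ZZ^d}c^{(i)}_{j,k}\psi^{(i)}_{j,k},\qquad
P_jf=P_0f+\sum_{0\leq l<j}Q_lf,\qquad
R_jf=\sum_{l\geq j}Q_lf,
\]
where $P_0f=\sum_k\langle f,\varphi(\cdot-k)\rangle\varphi(\cdot-k)$. The remainder $R_jf(x)$ is defined only if $(P_jf(x))$ converges.

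A positive exponent $\beta$ will measure the growth of the partial sums, and a negative one the decay of the remainders. So we put $T_j=P_j$ if $\beta>0$ and $T_j=R_j$ if $\beta<0$, and we consider the following sets of points at which $T_jf$ is defined:
\begin{align*}
\mathcal E^-(\beta,f)&=\big\{x;\ \limsup\nolimits_j j^{-1}\log_2|T_jf(x)|\geq\beta\big\},\\
E^-(\beta,f)&=\big\{x;\ \limsup\nolimits_j j^{-1}\log_2|T_jf(x)|=\beta\big\},\\
E(\beta,f)&=\big\{x;\ \lim\nolimits_j j^{-1}\log_2|T_jf(x)|=\beta\big\}.
\end{align*}
The problem is to compare their Hausdorff dimension $\dimh$ and their packing dimension $\dimp$ with
\[
D(\beta)=d-sp-\beta p,\qquad\text{for }\beta\in\mathcal B:=\Big[-s,\frac dp-s\Big]\setminus\{0\}.
\]

\subsection{Known results}\

\noindent $\blacktriangleright$ {\bf Aubry and Bayart-Heurteaux results.} The expansion of an $L^p$ function converges almost everywhere \cite{KKR}. Aubry \cite{Au} bounded the Hausdorff dimension of $\mathcal E^-(\beta,f)$ for $f\in L^p$ and $\beta>0$, and proved that his bound is sharp for the Haar basis. For that basis and for $L^2$, Bayart and Heurteaux \cite{BH} added the packing dimension and Baire genericity. Their lower bounds rely on the positivity of the Haar projections.

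\smallskip

\noindent $\blacktriangleright$ {\bf Esser-Jaffard results.} General wavelets and Besov spaces were treated in \cite{EJ}, where the generic spectrum $D(\beta)$ is obtained for the size of the individual terms $c^{(i)}_{j,k}\psi^{(i)}_{j,k}(x)$. Cancellation between terms plays no role in that question.

\smallskip

\noindent $\blacktriangleright$ {\bf Bayart results.} For the sums themselves, the answer is given by the two main theorems of \cite{Ba}, Theorem 1.1 for $\beta>0$ and Theorem 1.2 for $\beta<0$. We state them together.

\begin{BAY}
Suppose that the wavelets are compactly supported.
\begin{itemize}
\item[(i)] If $f\in X$ and $\beta\in\mathcal B$, then $\dimh\big(\mathcal E^-(\beta,f)\big)\leq D(\beta)$ and $\dimp\big(E(\beta,f)\big)\leq D(\beta)$.
\item[(ii)] The functions $f\in X$ such that $\dimh\big(E^-(\beta,f)\big)=D(\beta)$ for every $\beta\in\mathcal B$ form a residual and prevalent set.
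\item[(iii)] Some $f\in X$ is \emph{strongly multifractal}, that is,
\[\dimh\big(E(\beta,f)\big)=\dimp\big(E(\beta,f)\big)=D(\beta)\quad\text{for every }\beta\in\mathcal B.\]
\end{itemize}
\end{BAY}

Here a subset of $X$ is \emph{prevalent} \cite{HSY} if it contains a Borel set $Y$ with the following property: there is a random element $g$ of $X$, with compactly supported law, such that $\PP(f+g\in Y)=1$ for every $f\in X$.

The proof in \cite{Ba} restores positivity by building a Cantor set on which selected wavelets are nonnegative. It then takes a nested family of compact subsets of prescribed dimensions and assembles saturating functions in three stages. Prevalence needs another argument, with probe spaces of large dimension. The scheme is then adapted to $\beta<0$, and the cases $s=0$ and $\beta=-s$ need further constructions.

\smallskip

\noindent $\blacktriangleright$ {\bf Our results.} We give a proof which uses none of these steps, and which yields somewhat more.

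\begin{theorem}\label{thm:main}
Statements {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold whether or not the wavelets are compactly supported. Moreover, the strongly multifractal functions form a prevalent subset of $X$.
\end{theorem}

The last assertion answers a question raised in \cite[Section 6.1]{Ba}. It is also what shortens the proof, since it contains both (iii) and the prevalence in (ii).

There are two ideas. First, signs need not be controlled: a sum with independent uniform coefficients is seldom much smaller than any given one of its terms, whatever is added to it. Second, Bernoulli measures have every dimension between $0$ and $d$, and on the dyadic cubes of generation $j$ they are all dominated by one weight, whose total mass is only $dj+1$. This weight provides the coefficients of our series. It also lets one expectation serve for all $\beta$ simultaneously.

Several ingredients come from earlier work. Series with uniform random coefficients were used to prove prevalence in \cite[Section 3]{EJ}. The counting of cubes in the upper bounds follows \cite[Section 2]{BH}. Lemma \ref{lem:sums}(b) is a version of \cite[Lemma 3.4]{Ba}, and the passage to a fine grid by smoothness also appears in \cite{Ba}. The Baire argument is the usual perturbation of finite sums, as in \cite{Ja}. The use of Bernoulli measures to compute dimensions is classical \cite{Bi}, and the weight comes from the method of types \cite[Chapter 11]{CT}. In a different prevalence problem, Nicolay \cite{Ni} also obtains a range of exponents from frequencies of binary digits. Apart from textbook facts on wavelets, function spaces, dimensions and probability, everything that we use is proved below.

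Section \ref{sec:prelim} contains two elementary lemmas. Part (i) is proved in Section \ref{sec:upper}, and the rest of Theorem \ref{thm:main} in Section \ref{sec:existence}. Section \ref{sec:remarks} comments on genericity.

\subsection{Notations}
We write $\|f\|$ for the norm of $X$. Constants $C$ never depend on the generation or on the point. For $u_j\geq 0$, the inequalities $u_j\leq 2^{\beta j+o(j)}$ and $u_j\geq 2^{\beta j+o(j)}$ mean respectively that $\limsup_j j^{-1}\log_2u_j\leq\beta$ and that $\liminf_j j^{-1}\log_2u_j\geq\beta$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dyadic cubes}
For $j\geq0$, let $\Lambda_j$ be the family of the cubes $(j,k):=2^{-j}(k+[0,1)^d)$, $k\in\ZZ^d$. Let $\lambda_j(x)$ be the one containing $x$, and let $\Delta_j$ consist of those lying in $[0,1)^d$. A point of $[0,1)^d$ has $d$ binary digits of each rank, one per coordinate (dyadic rationals are given their terminating expansion). A cube of $\Delta_j$ is thus specified by the $dj$ digits of rank at most $j$.

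\subsection{Besov and Sobolev spaces}
The Besov norm is equivalent to the sum of the $\ell^p$ norm of $(\langle f,\varphi(\cdot-k)\rangle)_k$ and of the $\ell^q$ norm of the sequence
\[
2^{(s-d/p)j}\Big(\sum_{i,k}|c^{(i)}_{j,k}|^p\Big)^{1/p},\qquad j\geq0.
\]
We need two standard facts about $X$ (see \cite{BL,Me}). There are continuous inclusions $B_p^{s,1}(\RR^d)\subset X\subset B_p^{s,\infty}(\RR^d)$, and the functions with a finite wavelet expansion are dense in $X$.

\subsection{Wavelets}
All our upper estimates come from the next lemma.

\begin{lemma}\label{lem:blocks}
For $f\in X$ and $j\geq0$,
\[
\sum_{\lambda\in\Lambda_j}\sup_\lambda|Q_jf|^p\leq C2^{(d-sp)j}\|f\|^p
\qquad\text{and}\qquad
\|\nabla Q_jf\|_\infty\leq C2^{(d+1)j}\|f\|.
\]
\end{lemma}
\begin{proof}
For $m\in\ZZ^d$, let $b_m$ be the supremum of $\sum_i(|\psi^{(i)}|+|\nabla\psi^{(i)}|)$ on $m+[0,1)^d$. By fast decay, $(b_m)\in\ell^1$. On the cube $(j,k)$,
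\[
|Q_jf|+2^{-j}|\nabla Q_jf|\leq\sum_m b_{k-m}\sum_i|c^{(i)}_{j,m}|.
\]
By Young's inequality, the right-hand side has $\ell^p$ norm in $k$ at most $C2^{(d/p-s)j}\|f\|$. Both estimates follow.
\end{proof}

We now compare the sums with their blocks. Let
\[\delta_f(x)=\limsup_j j^{-1}\log_2|Q_jf(x)|.\]

\begin{lemma}\label{lem:sums}
Let $f\in X$ and $\beta\neq0$.
\begin{itemize}
\item[(a)] $\delta_f(x)\leq\beta$ if and only if $T_jf(x)$ is defined and $|T_jf(x)|\leq2^{\beta j+o(j)}$. Moreover, $E^-(\beta,f)=\{\delta_f=\beta\}$ and $\mathcal E^-(\beta,f)\subset\{\delta_f\geq\beta\}$.
\item[(b)] Let $x\in E(\beta,f)$, $\gamma<\beta$ and $\veps>0$. For every large $j$, there is $l\in[j,(1+\veps)j]$ with $|Q_lf(x)|\geq2^{\gamma l}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\gamma\neq 0$ have the sign of $\beta$. Then $Q_jf(x)=O(2^{\gamma j})$ if and only if $T_jf(x)$ is defined and is $O(2^{\gamma j})$. One direction is the summation of a geometric series, and the other follows from $|Q_jf|=|T_{j+1}f-T_jf|$. Taking $\gamma$ close to $\beta$, on either side, gives the three assertions.

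(b) Let $m=\lfloor(1+\veps)j\rfloor$ and $A_j=\max(2^{\beta j},2^{\beta m})$. As $\beta\neq0$, one of $|T_jf(x)|$ and $|T_mf(x)|$ is exponentially larger than the other, so $|T_mf(x)-T_jf(x)|=2^{o(j)}A_j$. If no $l$ is suitable, this quantity is at most $\sum_{j\leq l<m}2^{\gamma l}\leq m2^{(\gamma-\beta)j}A_j$, which is impossible for large $j$.
\end{proof}

\section{Upper bounds for the dimension}\label{sec:upper}

Fix $f\in X$, $\beta\in\mathcal B$ and $\gamma<\beta$, so that $D(\gamma)>0$. By Lemma \ref{lem:blocks}, the set
\[G_j=\{x;\ |Q_jf(x)|\geq2^{\gamma j}\}\]
meets at most $C2^{D(\gamma)j}$ cubes of $\Lambda_j$, where $C$ depends on $f$.

\subsection{Hausdorff dimension}
By Lemma \ref{lem:sums}(a), $\mathcal E^-(\beta,f)\subset\bigcup_{j\geq N}G_j$ for every $N$. If $t>D(\gamma)$, then $\sum_{j\geq N}2^{D(\gamma)j}2^{-tj}\to0$ as $N\to+\infty$. Hence $\dimh\big(\mathcal E^-(\beta,f)\big)\leq D(\gamma)$.

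\subsection{Packing dimension}
Let $\veps>0$. By Lemma \ref{lem:sums}(b), $E(\beta,f)$ is covered by the sets
\[
F_N=\bigcap_{j\geq N}\ \bigcup_{j\leq l\leq(1+\veps)j}G_l,\qquad N\geq1.
\]
For $j\geq N$, the set $F_N$ meets at most $C2^{(1+\veps)D(\gamma)j}$ cubes of $\Lambda_j$, so its upper box dimension is at most $(1+\veps)D(\gamma)$. Packing dimension is countably stable and does not exceed upper box dimension \cite[Chapter 3]{Fa}. Hence $\dimp\big(E(\beta,f)\big)\leq(1+\veps)D(\gamma)$.

Letting $\gamma\to\beta$ and $\veps\to0$ in these two bounds proves (i).

\section{Existence of multifractal functions}\label{sec:existence}

\subsection{Bernoulli measures and a weight which dominates them}
The entropy $H(\theta)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$ maps $[0,1/2]$ onto $[0,1]$. Given $\beta\in\mathcal B$, choose $\theta\in[0,1/2]$ with $dH(\theta)=D(\beta)$. Let $\mu_\beta$ be the probability measure on $[0,1)^d$ under which all binary digits are independent and equal to $1$ with probability $\theta$.

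If exactly $n$ of the $dj$ digits of $\lambda\in\Delta_j$ are equal to $1$, we set
\[w(\lambda)=\binom{dj}{n}^{-1}.\]
There are $\binom{dj}{n}$ such cubes, and they all have the same $\mu_\beta$-measure $\theta^n(1-\theta)^{dj-n}$. Therefore
\begin{equation}\label{eq:weight}
\mu_\beta(\lambda)\leq w(\lambda)\quad\text{for every }\beta\in\mathcal B,\qquad\sum_{\lambda\in\Delta_j}w(\lambda)=dj+1.
\end{equation}
Also, by the strong law of large numbers,
\begin{equation}\label{eq:local}
\mu_\beta(\lambda_j(x))=2^{-D(\beta)j+o(j)}\quad\text{for $\mu_\beta$-almost every }x.
\end{equation}

\begin{lemma}\label{lem:measure}
Let $\beta\in\mathcal B$.
\begin{itemize}
\item[(a)] A set of full $\mu_\beta$-measure has Hausdorff dimension at least $D(\beta)$.
\item[(b)] If $f\in X$, then $\delta_f(x)\leq\beta$ for $\mu_\beta$-almost every $x$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) This is the mass distribution principle. Let $0<t<D(\beta)$. By \eqref{eq:local}, for some $N$ the set $F=\{x;\ \mu_\beta(\lambda_j(x))\leq2^{-tj}\text{ for all }j\geq N\}$ has positive measure. If dyadic cubes of generation at least $N$ cover a set of full measure, the sum of the $t$-th powers of their side lengths is then at least $\mu_\beta(F)$.

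(b) By Lemma \ref{lem:blocks}, the cubes $\lambda\in\Delta_j$ with $\sup_\lambda|Q_jf|^p>j^22^{(d-sp)j}\mu_\beta(\lambda)$ have total measure $O(j^{-2})$. By the Borel-Cantelli lemma and \eqref{eq:local}, for almost every $x$ and all large $j$,
\[
|Q_jf(x)|^p\leq j^22^{(d-sp)j}\mu_\beta(\lambda_j(x))=2^{\beta pj+o(j)}.\qedhere
\]
\end{proof}

\subsection{The saturating function}
Some $\psi^{(i)}$ is nonzero at some $k_0\in\ZZ^d$, by the following argument from \cite[Section 2]{EJ}. Since wavelets have integral zero, the coefficients $c^{(i)}_{j,k}$, $j\in\ZZ$, of a test function are $O(2^{-|j|})$. Its expansion over all $j\in\ZZ$ thus converges to it uniformly. If all the $\psi^{(i)}$ vanished on $\ZZ^d$, every test function would vanish at $0$.

We may therefore fix a multiple $\psi$ of $\psi^{(i)}(\cdot+k_0)$ and an integer $r\geq1$ such that $|\psi|\geq1$ on $[0,2^{-r})^d$. For $\lambda=(j,k)$, write $\psi_\lambda=\psi(2^j\cdot-k)$. Let the $\xi_\lambda$ be independent and uniformly distributed on $[-1,1]$, and define
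\[
g=\sum_{j\geq1}\sum_{\lambda\in\Delta_j}\xi_\lambda a_\lambda\psi_\lambda,
\qquad a_\lambda=j^{-3}\,2^{(d/p-s)j}\,w(\lambda)^{1/p}.
\]
By \eqref{eq:weight}, the $j$-th term has norm at most $Cj^{-3}(dj+1)^{1/p}\leq Cj^{-2}$ in $B_p^{s,1}(\RR^d)$. So the series converges in $X$, uniformly in $(\xi_\lambda)$. Its sum is a continuous function on a product of compact intervals, and the law of $g$ has compact support.

For $x\in[0,1)^d$, let $Z(x)$ be the set of $l\geq1$ such that all the digits of $x$ of ranks $l+1,\dots,l+r$ are zero. Then $|\psi_{\lambda_l(x)}(x)|\geq1$ for $l\in Z(x)$. For a finite interval $I$ of nonnegative integers, put
\[
Q_I=\sum_{l\in I}Q_l,\qquad M_I(x)=\max\big\{a_{\lambda_l(x)};\ l\in I\cap Z(x)\big\},
\]
with $\max\varnothing=0$.

\begin{lemma}\label{lem:saturating}\
\begin{itemize}
\item[(a)] For all $f\in X$, $x\in[0,1)^d$, $\eta>0$ and all $I$,
\[\PP\big(|Q_I(f+g)(x)|<\eta M_I(x)\big)\leq\eta.\]
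\item[(b)] Let $\beta\in\mathcal B$. For $\mu_\beta$-almost every $x$, we have $M_I(x)\geq2^{\beta j+o(j)}$ both for $I=[0,j)$ and for $I=[j,2j)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that $M_I(x)>0$. Let $\lambda$ be a cube achieving the maximum. Then $Q_I(f+g)(x)=b(\xi_\lambda+z)$, where $b=a_\lambda\psi_\lambda(x)$ has modulus at least $M_I(x)$ and $z$ is independent of $\xi_\lambda$. Given $z$, the inequality $|\xi_\lambda+z|<\eta$ confines $\xi_\lambda$ to an interval of length $2\eta$.

(b) By \eqref{eq:weight} and \eqref{eq:local}, $a_{\lambda_l(x)}\geq2^{\beta l+o(l)}$ for almost every $x$. Under $\mu_\beta$, the events $\{nr\in Z(x)\}$, $n\geq1$, are independent and have probability $(1-\theta)^{dr}>0$. By the strong law of large numbers, for almost every $x$ the multiples $l_1<l_2<\cdots$ of $r$ in $Z(x)$ satisfy $l_n\sim cn$ with $c>0$. Thus $l_{n+1}/l_n\to1$, and each of the two intervals contains an element $l=j+o(j)$ of $Z(x)$.
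\end{proof}

\subsection{Prevalence of strongly multifractal functions}\label{sec:prevalence}
Let $j\geq1$, let $\nu\in\Delta_{j^2}$, and let $y_\nu$ be the corner of $\nu$ with the smallest coordinates. We call $\nu$ \emph{bad} for $f\in X$ if
\begin{equation}\label{eq:bad}
|Q_If(y_\nu)|<j^{-4}M_I(y_\nu)\qquad\text{for }I=[0,j)\text{ or for }I=[j,2j).
\end{equation}
Summing over the bad cubes of all these generations, define
\[
\Phi(f)=\sum_{\nu\text{ bad for }f}w(\nu),\qquad Y=\{f\in X;\ \Phi(f)<+\infty\}.
\]
Condition \eqref{eq:bad} is open in $f$, so $Y$ is a Borel set. For every $f\in X$, Lemma \ref{lem:saturating}(a) and \eqref{eq:weight} give
\[
\mathbb E\,\Phi(f+g)\leq\sum_{j\geq1}2j^{-4}(dj^2+1)<+\infty.
\]
Hence $f+g\in Y$ almost surely, and $Y$ is prevalent. Note that the definition of $Y$ does not involve $\beta$.

\begin{proposition}\label{prop:full}
If $f\in Y$ and $\beta\in\mathcal B$, then $\mu_\beta$-almost every point belongs to $E(\beta,f)$.
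\end{proposition}
\begin{proof}
Since $\mu_\beta\leq w$, the measures of the bad cubes have a finite sum. By the Borel-Cantelli lemma, $\mu_\beta$-almost every $x$ lies in only finitely many of them. Fix such an $x$ for which the conclusions of Lemmas \ref{lem:measure}(b) and \ref{lem:saturating}(b) also hold.

Let $I$ be $[0,j)$ or $[j,2j)$, and let $\nu=\lambda_{j^2}(x)$. For large $j$, the cube $\nu$ is not bad, and $M_I(y_\nu)=M_I(x)$ because $M_I$ depends only on the digits of rank at most $2j+r$. The gradient estimate of Lemma \ref{lem:blocks} then yields
\begin{equation}\label{eq:lower}
|Q_If(x)|\geq j^{-4}M_I(x)-C\|f\|\,2^{2(d+1)j-j^2}\geq2^{\beta j+o(j)}.
\end{equation}
As $\delta_f(x)\leq\beta$, Lemma \ref{lem:sums}(a) shows that $T_jf(x)$ is defined and that $|T_jf(x)|\leq2^{\beta j+o(j)}$. Finally,
\[
T_jf(x)=\begin{cases}
Q_{[0,j)}f(x)+P_0f(x)&\text{if }\beta>0,\\
Q_{[j,2j)}f(x)+R_{2j}f(x)&\text{if }\beta<0.
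\end{cases}
\]
The last term is constant in the first case, and has modulus at most $2^{2\beta j+o(j)}$ in the second. In both cases it is exponentially smaller than $2^{\beta j}$, so \eqref{eq:lower} gives $|T_jf(x)|\geq2^{\beta j+o(j)}$.
\end{proof}

Let $f\in Y$ and $\beta\in\mathcal B$. By Proposition \ref{prop:full}, Lemma \ref{lem:measure}(a) and (i),
\[
D(\beta)\leq\dimh\big(E(\beta,f)\big)\leq\dimp\big(E(\beta,f)\big)\leq D(\beta).
\]
Since $E(\beta,f)\subset E^-(\beta,f)\subset\mathcal E^-(\beta,f)$, we also get $\dimh\big(E^-(\beta,f)\big)=D(\beta)$. The set $Y$ is prevalent, and it contains $g$ almost surely. This proves (iii), the prevalence in (ii), and the last assertion of Theorem \ref{thm:main}.

\subsection{Residuality of multifractal functions}
Fix a realization $h$ of $g$ which belongs to $Y$. For $N\geq1$, let
\[
U_N=\bigcup_{j\geq N}\big\{f\in X;\ \|Q_l(f-h)\|_\infty<2^{-l^2}\text{ for all }l\in[j,2j]\big\}.
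\]
This set is open by Lemma \ref{lem:blocks}. It is dense: if $f_0$ has a finite expansion, then $f_0+\sum_{l\geq j}Q_lh$ lies in $U_N$ for large $j$ and tends to $f_0$. So $\bigcap_NU_N$ is residual.

Let $f\in\bigcap_NU_N$ and $\beta\in\mathcal B$. If $x\in E(\beta,h)$ and $\gamma<\beta$, then Lemma \ref{lem:sums}(b), applied to $h$ with $\veps=1$, gives $|Q_lf(x)|\geq2^{\gamma l}-2^{-l^2}$ for infinitely many $l$. Hence $\delta_f\geq\beta$ on $E(\beta,h)$, a set of full $\mu_\beta$-measure. By Lemma \ref{lem:measure}(b), the set $\{\delta_f=\beta\}=E^-(\beta,f)$ has full measure too. Lemma \ref{lem:measure}(a) and (i) show that its Hausdorff dimension is $D(\beta)$. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Final remarks}\label{sec:remarks}

\subsection{A one-dimensional probe}
The prevalence in Theorem \ref{thm:main} can also be tested on the line $\RR h$, for any $h\in Y$. Define $Y'$ in the same way as $Y$, with $j^{-8}$ instead of $j^{-4}$ in \eqref{eq:bad}. Proposition \ref{prop:full} holds for $Y'$, with the same proof. Let $f\in X$, and let $\nu\in\Delta_{j^2}$ be a cube which is not bad for $h$. If $\nu$ is bad for $f+th$ in the new sense, then
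\[|Q_If(y_\nu)+tQ_Ih(y_\nu)|<j^{-4}|Q_Ih(y_\nu)|\]
for one of the two intervals $I$. These $t\in\RR$ form a set of Lebesgue measure at most $4j^{-4}$. Multiplying by $w(\nu)$ and summing, and using $\Phi(h)<+\infty$ for the other cubes, we find that $f+th\in Y'$ for almost every $t$.

\subsection{Residuality and prevalence}
When $d>sp$, the last assertion of Theorem \ref{thm:main} has no analogue for Baire category. Indeed, by \cite[Proposition 6.1]{Ba}, the sets $E(\beta,f)$ with $\beta>0$ are all empty for a residual set of $f$. In that range the strongly multifractal functions are therefore both prevalent and meagre.

\end{document}
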